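\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{QU}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\sgn}{\mathrm{sgn}}

\title[The fundamental group of the Grossi--Moretti surfaces]{The fundamental group, the moduli and the equations of the Grossi--Moretti surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

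\begin{document}

\begin{abstract}
Grossi and Moretti constructed Lagrangian surfaces with $q=4$, $p_g=6$, $K^2=24$, and asked about their topology, their moduli and their equations. We prove that the fundamental group is virtually two-step nilpotent of Hirsch length $22$. It is not nilpotent: its Malcev completion has dimension $13$, its lower central series never stabilizes, and an \'etale cover of degree $32$ has irregularity $8$. We also prove that the surfaces have exactly three moduli, and we write their canonical images as explicit $(2,2,3)$ complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

A surface in an abelian fourfold is Lagrangian if a holomorphic symplectic form restricts to zero on it. The cup product on its first cohomology then has a kernel, so its fundamental group is not abelian. In this paper we determine this group, up to finite groups, for the surfaces of Grossi and Moretti \cite{GM}.

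Let $(A,L)$ be a very general abelian surface of type $(1,6)$. The Galois closure $W$ of a certain degree $3$ map $A\dashrightarrow\bP^2$ carries a free action of $K\simeq(\bZ/3)^2$, and the \emph{Grossi--Moretti surface} is $X=W/K$. Put $V=H_1(A,\bQ)$, and let $\ell\in\bigwedge^2V$ be the bivector dual to $L$. Let $R$ be the standard representation of $S_3$ with its scalar product, and let $(V',\omega)$ be a rational symplectic space of dimension $8$. Define a Lie algebra of dimension $22$ by
\begin{equation}\label{eq:n}
\mathfrak n=(R\otimes V)\oplus V'\oplus\textstyle\bigwedge^2V,\qquad
[r\otimes v,r'\otimes v']=(r,r')\,v\wedge v',\qquad [y,y']=\omega(y,y')\,\ell,
\end{equation}
where $y,y'\in V'$ and all other brackets vanish.

\begin{thmIntr}\label{A}
The group $\Gamma=\pi_1(X)$ is virtually nilpotent. More precisely:
\begin{enumerate}
\item $\Gamma$ has a characteristic subgroup $\widehat\Gamma$ of index $32$ which, modulo a finite normal subgroup, is torsion-free nilpotent with Malcev Lie algebra $\mathfrak n$;
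\item the Albanese variety of the corresponding cover $\widehat X$ is isogenous to $A^2\times C^4$ for an elliptic curve $C$, and no connected finite \'etale cover of $X$ has irregularity greater than $8$;
\item the lower central quotients $\gamma_n\Gamma/\gamma_{n+1}\Gamma$ have rank $8$ for $n=1$ and rank $5$ for $n=2$, and they are finite and non-zero for every $n\ge3$;
\item the universal cover of $X$ is a Stein surface, homotopy equivalent to a wedge of infinitely many $2$-spheres, on which every bounded holomorphic function is constant.
\end{enumerate}
\end{thmIntr}

This addresses \cite[Question 1.3]{GM}, which asks for the nilpotent tower and the universal cover. The tower is finite over $\bQ$ and infinite over $\bZ$. The universal cover is not the bidisk, although $K_X^2=8\chi(\cO_X)$. The next two results answer Questions 1.1 and 1.2 of \cite{GM}.

\begin{thmIntr}\label{B}
The Kuranishi space of $X$ is smooth of dimension $3$. The Albanese variety of every surface deformation equivalent to $X$ is isogenous to the square of an abelian surface.
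\end{thmIntr}

\begin{thmIntr}\label{C}
The canonical image of $X$ is a complete intersection of type $(2,2,3)$. In coordinates $y_0,\dots,y_3,\eta_1,\eta_2,\eta_3$ on $\bP^5$, subject to $\eta_1+\eta_2+\eta_3=0$, its equations are
\[
y_0y_2=y_1^2,\qquad \eta_1\eta_2+\eta_2\eta_3+\eta_3\eta_1=F_2(y),\qquad
(\eta_1-\eta_2)(\eta_2-\eta_3)(\eta_3-\eta_1)=F_3(y).
\]
The forms $F_2,F_3$ are given by \eqref{eq:forms} in terms of a binary quadratic form $g$ and a scalar $\kappa$. The pairs $(g,\kappa)$ that occur are Zariski dense in $\bC^4$.
\end{thmIntr}

Nilpotent K\"ahler groups that are not virtually abelian were found by Sommese and Van de Ven \cite{SV}, Campana \cite{Ca}, and Carlson and Toledo \cite{CT}. Their arguments rest on theorems of Lefschetz type. Galois closures were used as a source of Lagrangian surfaces with non-trivial nilpotent tower in \cite{BPS}, and Rogov \cite{Ro} mentions the surfaces of \cite{GM} as potential new examples with nilpotent fundamental group. The positivity needed for the usual Lefschetz arguments is missing here: $W$ is a double cover of a blow-up of $A$, but the branch curve has self-intersection $-36$.

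The closest relatives of $X$ are the surfaces of Schoen \cite{Sc}, whose canonical images were described in \cite{CMR,RRS}. They have four moduli, and Schoen used them to prove cases of the Hodge conjecture. By Theorem \ref{B}, deforming $X$ cannot produce cycles on simple abelian fourfolds in the same way.

Schoen obtained his surfaces by smoothing a reducible surface, and this suggested our method. We degenerate $X$ to a union $X_0$ of five abelian surfaces. The group $\pi_1(X_0)$ resembles Sidki's weak commutativity groups \cite{Si,OS}, and a commutator calculation shows that it is solvable. The vanishing loops generate a nilpotent normal subgroup, because of a sign in the gluing of $X_0$. So $\Gamma$ is solvable, hence virtually nilpotent by Delzant's theorem \cite{De}, and Hodge theory identifies the Lie algebra. This method does not determine the finite group in Theorem \ref{A}(1).

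\begin{QU}
Is $\widehat\Gamma$ nilpotent? What is its torsion subgroup?
\end{QU}

\textbf{Structure of the paper.} Section \ref{s:deg} constructs the degeneration. Section \ref{s:central} studies $\pi_1(X_0)$, and Section \ref{s:van} the kernel of $\pi_1(X)\to\pi_1(X_0)$. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s:pi}, \ref{s:def} and \ref{s:eq}.

\section{A degeneration to five abelian surfaces}\label{s:deg}

We first recall the construction. Let $(B,L_B)$ be a $(1,3)$ abelian surface and $b\in B$ a point of order $2$. Put $A=B/\langle b\rangle$ and $K=K(L_B)$. A section $s\in H^0(L_B)$ defines a subscheme
\[
Z(s)=\{x\in B: s(x)=s(x+b)=0\}/\langle b\rangle\subset A.
\]
For general $(B,L_B)$ it has length $3$. Write $\bP^2=|L_B|$. The surface $W$ is the closure in $\bP^2\times A^3$ of the set of $([s],x_1,x_2,x_3)$ such that $Z(s)$ consists of the three distinct points $x_i$. The \emph{base points} are the points of $A$ lying in $Z(s)$ for a whole pencil of sections. We use the following results of \cite{GM}, valid for very general $(B,L_B,b)$.

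\begin{itemize}
\item[(GM1)] $W$ is smooth, and $W\to\bP^2$ is a finite $S_3$-cover, ramified with index $2$ over a curve of degree $18$. The base points form one $K$-orbit, and each $x_i\colon W\to A$ factors through their blow-up. The line of $\bP^2$ fixed pointwise by the involution $\iota$ induced by $-1$ is the pencil of a base point \cite[\S\S2, 5]{GM}.
\item[(GM2)] $X=W/K$ has $K_X^2=24$, $c_2=12$, $p_g=6$ and $H^1(X,\bQ)=R\otimes H^1(A,\bQ)$. Its Albanese map is a Lagrangian immersion, and $\bigwedge^2H^0(\Omega^1_X)\to H^0(K_X)$ has rank $5$ \cite[\S\S5--7]{GM}.
\item[(GM3)] $\iota$ acts trivially on $H^0(K_X)$, and the canonical image of $X$ has degree $12$ \cite[\S8]{GM}.
\end{itemize}

The triples $(B,L_B,b)$ form an irreducible family, so the topology of $X$ does not depend on the very general triple.

We now describe the limit surface. Let $E=\bC/(\bZ+\bZ\tau)$ and $E'=\bC/(\bZ+\bZ\tau')$, and write $\beta=\frac12$ on both curves. Throughout this section $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Put
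\[
S=\{u\in E^3:u_1+u_2+u_3=\beta\},\qquad D_i=\{u_i=0\}\subset S,
\]
and define $D_i'\subset S'$ in the same way from $E'$. Let $M_1,M_2,M_3$ be copies of $(E\times E')/\langle(\beta,\beta)\rangle$. Let $X_0$ be obtained by gluing $S$ and $S'$ to the $M_i$ along
\begin{equation}\label{eq:glue}
D_i\to M_i,\quad u\mapsto(u_j,0),\qquad\qquad D'_i\to M_i,\quad u'\mapsto(0,u'_j).
\end{equation}
This identifies $D_i\cap D_j$ with $D_i'\cap D_j'$. The resulting point $p_k$ lies on $S$, $S'$, $M_i$ and $M_j$.

\begin{prop}\label{p:deg}
For very general $\tau,\tau'$ there is a projective family $\cX\to\Delta$ over a disc, with central fibre $X_0$, whose very general fibre is a Grossi--Moretti surface. It has local equations $xy=x'y'=t$ at the points $p_k$, and $xy=t$ at the other points of the double curves. It is smooth over $\Delta$ elsewhere.
\end{prop}

\begin{proof}
\emph{Step 1: the family.} Let $\theta(z')=\sum_{n\in\bZ+1/2}c_ne^{2\pi inz'}$, with $c_n=e^{\pi in^2\tau'+\pi in}$, be the odd theta function of $E'$. View $f\in H^0(E,\cO(3\cdot0))$ as a theta function, and set
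\[
s_f(z,z')=\sum_n c_ne^{2\pi inz'}f(z+nt)=f(z)\theta(z')+\frac{t}{2\pi i}f'(z)\theta'(z')+O(t^2).
\]
These are the sections of a $(1,3)$ polarization on the quotient $B_t$ of $\bC^2$ by the lattice with basis $(1,0),(0,1),(\tau,3t),(t,\tau')$. As $\tau,\tau',t$ vary, the $B_t$ fill an open subset of the moduli space. Take $b=(\beta,\beta)$ and $A_t=B_t/\langle b\rangle$. At $t=0$ we have $B_0=E\times E'$ and $K=E[3]$.

If $\alpha$ is a simple zero of $f$, then near $z=\alpha$ the equation $s_f=0$ takes the form
\begin{equation}\label{eq:node}
(z-\alpha)\,\theta(z')=t\,h,\qquad\text{with $h$ holomorphic and $h\ne0$ where $\theta(z')=0$.}
\end{equation}

Let $\cW$ be the closure of the set of $(t,[f],x_1,x_2,x_3)$ such that $Z(s_f)\subset A_t$ consists of the three distinct reduced points $x_i$. It is reduced of pure dimension $3$, and its central fibre has pure dimension $2$. A rational map from $\bP^2$ to $A_t$ is constant, so on $\cW$ the sum $x_1+x_2+x_3$ depends only on $t$.

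\emph{Step 2: the possible limits.} Let $t=0$, and let $a_1,a_2,a_3$ be the zeros of $f$. Then $Z(s_f)$ consists of the points $(a_i,\beta)$, together with the curve $\{a\}\times E'$ whenever $f(a)=f(a+\beta)=0$. In particular the constant sum is $(0,\beta)$. Consider the locus where all $x_i$ lie in $Z(s_f)$ and $\sum x_i=(0,\beta)$. Its two-dimensional components are the following smooth surfaces, on which none, two or all of the $x_i$ move along $\{a\}\times E'$.
\begin{itemize}
\item $W^0$: the zeros of $f$ are $a_1,a_2,a_3$, and $x_i=(a_i,\beta)$.
\item $W^i$, for $i=1,2,3$: the zeros are $a,\ a+\beta,\ \beta-2a$, and
\[
x_i=(-2a,0),\qquad x_j=(a,z'),\qquad x_k=(a,\beta-z').
\]
\item $W'_a$, for $a\in E[3]$: the zeros are $a,\ a+\beta,\ a+\beta$, and $x_i=(a,u'_i)$ with $u'\in S'$.
\end{itemize}
The central fibre of $\cW$ is supported on their union. It contains $W^0$, and $\cW\to\Delta$ is smooth at a general point of $W^0$.

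\emph{Step 3: local equations.} Take a point of $W^i$ lying on no $W'_a$. There $f$ has simple zeros, and $x_i$ is a reduced isolated point of $Z(s_f)$. So nearby $x_i$ is a function of $(t,f)$, and $x_k$ is determined by the sum. The zeros $\alpha,\alpha'$ of $f$ near $a,a+\beta$ are coordinates on $\bP^2$. By \eqref{eq:node}, the point $x_j=(z,z')$ satisfies
\[
(z-\alpha)\theta(z')=th,\qquad (z+\beta-\alpha')\theta(z'+\beta)=th'.
\]
At most one of the two theta factors vanishes. These equations therefore define a germ which is smooth over $\Delta$ or of type $xy=t$.

Next take a point of $W'_a$ with $u'\ne(\beta,\beta,\beta)$, and write $x_i=(z_i,z_i')$ with $z_i$ near $a$. After normalizing $f$, its simple zero $\alpha$ near $a$ and its value at $a+\beta$ are coordinates on $\bP^2$. Choose $i$ with $u_i'\ne\beta$. Since $f$ vanishes doubly at $a+\beta$, the differential of $s_f(z_i+\beta,z_i'+\beta)$ is, modulo $dt$, a non-zero multiple of that of the second coordinate. We use this equation to eliminate that coordinate. As $\sum x_i$ is prescribed, the remaining coordinates are $t$, two of the $z_i'$, and the three differences $z_i-\alpha$. They satisfy
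\[
(z_i-\alpha)\theta(z_i')=th_i\qquad(i=1,2,3).
\]
At most two of the $u'_i$ vanish. Accordingly the germ is smooth over $\Delta$, or of type $xy=t$, or of type $xy=x'y'=t$.

In every case we have found an irreducible three-dimensional germ containing the germ of $\cW$. The two coincide as soon as the point lies on $\cW$. Starting from $W^0$, we conclude that all the $W^i$, and then all the $W'_a$, occur in the central fibre with multiplicity one.

At the points not yet treated, the reduced central fibre is smooth. Extend its local coordinates to a finite map of germs $\cW\to\bC^2\times\Delta$. This map has degree one, because the central fibre is generically reduced. Its target is normal, so it is an isomorphism. It follows that $\cW_t$ is smooth and connected for small $t\neq0$, and so equals $W$ for very general $t$.

\emph{Step 4: the quotient.} The group $K$ acts freely on $\cW$; put $\cX=\cW/K$. The nine surfaces $W'_a\simeq S'$ are permuted transitively. The functions $u_i=a_j-a_k+\beta$ identify $W^0/K$ with $S$, and $(3a,z')$ identifies $W^i/K$ with $M_i$. On $W^i\cap W^0$ we may take $z'=\beta$ and $a=a_j$. Then $u_j=3a+\beta$, so the point of $M_i$ is $(3a,\beta)=(u_j,0)$. On $W^i\cap W'_a$ it is $(0,u_j')$. This is the gluing \eqref{eq:glue}.
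\end{proof}

\section{The fundamental group of the central fibre}\label{s:central}

Put $\Gamma_0=\pi_1(X_0)$. The aim of this section is the following.

\begin{prop}\label{p:central}
The group $\Gamma_0$ is solvable, has abelianization $\bZ^8$, and has finite nilpotent quotients of arbitrarily large class. It has an absolutely irreducible representation $\rho$ on $\bQ^4$, whose image $\Xi$ is extraspecial of order $32$, with the following property. If $X_0'\to X_0$ is a connected finite Galois cover on which $\rho$ is trivial, then
\[
H^1(X'_0,\bQ)\simeq H^1(X_0,\bQ)\oplus\rho
\]
as representations of the deck group. The summand $\rho$ consists of the classes that vanish on every irreducible component of $X_0'$.
\end{prop}

Let $H$ and $H'$ be the lattices of $E$ and $E'$, viewed in $\bC^2$. They have bases $e=(1,0)$, $d=(\tau,0)$ and $e'=(0,1)$, $d'=(0,\tau')$. The lattice of $M_i$ is
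\[
\Lambda=H+H'+\bZ\gamma,\qquad \gamma=(-\beta,\beta),\qquad 2\gamma=e'-e.
\]
We write $g^h=h^{-1}gh$.

\begin{lem}\label{l:pres}
The group $\Gamma_0$ is generated by the images of three homomorphisms $x,y,w\colon\Lambda\to\Gamma_0$, subject only to the relations
\begin{equation}\label{eq:rel}
x(\lambda)y(\lambda)=w(\lambda)\qquad\text{for }\lambda\in H\cup(\gamma+H').
\end{equation}
\end{lem}

\begin{proof}
A path in $M_i$ from $p_k$ to $p_j$ is determined up to homotopy by its displacement $(\beta,0)+\lambda$, where $\lambda\in\Lambda$. The three paths with the same $\lambda$ form a loop $T_\lambda$. We have $\pi_1(M_1\cup M_2\cup M_3)=\Lambda*\Lambda*\Lambda*\langle T_0\rangle$. Modulo $T_0$, the loop $T_\lambda$ is the product of the three copies of $\lambda$, which we call $x(\lambda)$, $y(\lambda)$ and $w(\lambda)^{-1}$.

For $\lambda\in H$ the loop $T_\lambda$ lies in $\bigcup D_i$, and it is contractible in $S$ because its total displacement is zero. The relations \eqref{eq:rel} for $h$, $h'$ and $h+h'$ in $H$ imply that $x(h)$ and $y(h')$ commute. Hence the $T_\lambda$ with $\lambda\in H$ normally generate the kernel of the surjection $\pi_1(\bigcup D_i)\to\pi_1(S)\simeq H^2$. By symmetry, the $T_\lambda$ with $\lambda\in\gamma+H'$ do the same for $S'$. Van Kampen's theorem concludes the proof.
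\end{proof}

Put $\langle\lambda,\mu\rangle=y(\mu)^{-1}y(\mu)^{x(\lambda)}$. Call a sublattice $\Lambda'$ \emph{good} if $x(\Lambda')$ and $y(\Lambda')$ generate a nilpotent group of class at most $2$ and $\langle\ ,\ \rangle$ is symmetric on $\Lambda'$. The pairing is then bilinear on $\Lambda'$.

\begin{lem}\label{l:good}
For $\mu\in\gamma+H'$ the lattice $H+\bZ\mu$ is good, with $\langle H,H\rangle=1$ and $\langle\mu,\mu+e\rangle=1$. The lattice $H'+\bZ\gamma$ is good, with $\langle H',H'\rangle=1$.
\end{lem}

\begin{proof}
We know that $x(H)$ and $y(H)$ commute. Put $p=x(\mu)$ and $q=y(\mu)$. Since $-\mu-e\in\gamma+H'$, the relations for $\mu$, $e$ and $-\mu-e$ give
\begin{equation}\label{eq:qp}
qp=(pq)^{y(e)}.
\end{equation}
Let $h\in H$. Then $pq=w(\mu)$ commutes with $w(h)=x(h)y(h)$, and by \eqref{eq:qp} so does $qp$. The first fact says that
\[
t:=y(h)^p\,y(h)^{-1}=x(h)^{-1}x(h)^{q^{-1}}.
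\]
The first expression commutes with $x(H)$ and the second with $y(H)$. The second fact gives in the same way an element $t'$ that commutes with both groups. Thus
\[
y(h)^p=y(h)t,\qquad x(h)^{q^{-1}}=x(h)t,\qquad y(h)^{p^{-1}}=y(h)t',\qquad x(h)^q=x(h)t'.
\]
Hence $x(h)^{pq}=x(h)t'$ and $y(h)^{qp}=y(h)t$. By \eqref{eq:qp} we also have $y(h)^{pq}=y(h)t$. As $pq$ commutes with $x(h)y(h)$, we get $t'=t^{-1}$.

The four displayed identities now show that $t$ commutes with $p$ and $q$, and that $\langle\mu,h\rangle=\langle h,\mu\rangle=t$. Finally \eqref{eq:qp} gives $\langle\mu,\mu\rangle=\langle\mu,e\rangle^{-1}$. This proves the first assertion.

For $\lambda\in H'\cup(-\gamma+H)$, the relations for $\lambda+\gamma$ and $\gamma$ give $x(\lambda)y(\lambda)=w(\lambda)^{x(\gamma)}$. So the same argument applies with $H',e',-\gamma$ in place of $H,e,\mu$.
\end{proof}

The vectors $e$, $s_1=d$, $s_2=\gamma$, $s_3=\gamma+d'$ form a basis of $\Lambda$. By Lemma \ref{l:good}, each lattice $\bZ e+\bZ s_i+\bZ s_j$ is good. Let $G$ be the quotient of $\Gamma_0$ obtained by replacing $\Lambda$ with $\Lambda/(2\Lambda+\bZ e)$. Write $x_i,y_i,w_i$ for the images of $s_i$. Then $G$ is generated by the nine involutions
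\[
\begin{matrix}x_1&x_2&x_3\\ y_1&y_2&y_3\\ w_1&w_2&w_3\end{matrix}
\]
with the relations that the entries of each row commute and that $x_iy_i=w_i$. The $i$-th column generates a Klein group $C_i$.

\begin{lem}\label{l:hyper}
The group $\Gamma_0$ is obtained from $G$ by finitely many central extensions.
\end{lem}

\begin{proof}
The elements $\langle e,s_i\rangle$ are central. Modulo them, $x(e)$ and $y(e)$ are central. Modulo these as well, we have $\langle s_i,s_i\rangle=1$ and
\[
\langle s_2,s_3\rangle^2=\langle 2s_2+e,s_3-s_2\rangle=\langle e',d'\rangle=1.
\]
Now $x_3$ commutes with $y_2^2$ and with $x_1$, hence with their commutator $\langle s_1,s_2\rangle^2$. Exchanging $x$ and $y$ shows the same for $y_3$. So $\langle s_1,s_2\rangle^2$ is central, and likewise $\langle s_1,s_3\rangle^2$. Modulo these two elements, all $x_i^2$ and $y_i^2$ are central. Dividing by them leaves $G$.
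\end{proof}

The group $G$ is a weak commutativity group with reduced relations, in the sense of Oliveira and Sidki. To our knowledge the first sentence of the next lemma goes back to \cite{OS}. We give a proof because we need the representation $\rho$. Its matrices are those of the Mermin--Peres square \cite{Me}.

\begin{lem}\label{l:G}
The group $G$ is an extension of a finite $2$-group by an abelian normal subgroup $G_1$ of rank $4$. It acts affinely on $\bQ^4$ with a lattice of translations. The linear part $\rho$ is absolutely irreducible, and its image $\Xi$ is extraspecial of order $32$.
\end{lem}

\begin{proof}
Index a basis of $\bQ^4$ by a Klein group, and index the three rows by its non-zero elements $v$. Let $\tau_v$ be the permutation matrix of translation by $v$, and let $\chi_v$ be the diagonal matrix of the character with kernel $\{0,v\}$. Send row $v$ to
\[
\chi_v,\qquad\tau_v,\qquad-\chi_v\tau_v .
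\]
The matrices $\chi_v$ and $\tau_{v'}$ commute if $v=v'$ and anticommute otherwise, so this defines a representation $\rho$. Its image $\Xi$ is extraspecial of order $32$, and $\rho$ is the only irreducible representation of $\Xi$ that is non-trivial on the centre.

The fixed lines of the three columns are spanned by
\[
l_1=(1,0,0,0),\qquad l_2=(1,1,1,1),\qquad l_3=l_2-2l_1.
\]
In the plane that they span, choose points $o_i$ such that the lines $o_i+\bQ l_i$ are not concurrent. Let $g\in C_i$ act by $p\mapsto o_i+\rho(g)(p-o_i)$. Two entries $g\in C_i$, $g'\in C_j$ of one row then commute if and only if $(1-\rho(g))(1-\rho(g'))$ kills $o_i-o_j$. It does, because it kills $l_i$ and $l_j$. We get an affine action of $G$ without a fixed point. Its image is therefore infinite, and by irreducibility its translations form a lattice.

For the upper bound, put $\zeta_k=\langle s_i,s_j\rangle$, where $\{i,j,k\}=\{1,2,3\}$. This involution centralizes $C_i$ and $C_j$. It is the commutator of any two entries of these columns in different rows. Let $(r_1,r_2,r_3)$ be a row. Conjugating an entry of column $k$ in another row by $r_ir_j=r_jr_i$ gives
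\begin{equation}\label{eq:HW}
\zeta_i\,\zeta_j^{\,r_j}=\zeta_j\,\zeta_i^{\,r_i}.
\end{equation}
Put $\nu_k=\zeta_i\zeta_j$ for $(i,j,k)$ cyclic. It is centralized by $C_k$ and inverted by $\zeta_i$ and $\zeta_j$. By \eqref{eq:HW} it is also inverted by $r_ir_j$ for each row. Since $(x_ix_j)(y_iy_j)=w_iw_j\zeta_k$, it is inverted by $\zeta_k$, and so by each $\zeta_k^{\,r_k}$. Using \eqref{eq:HW} again, we find that all twelve elements $\zeta_m^{\,g}$ with $g\in C_m$ invert $\nu_k$.

Let $G_2$ be the group generated by these twelve elements. If $g\in C_i$ and $g'\in C_j$ with $i\ne j$, then $(\zeta_i^{\,g})^{g'}$ equals $\zeta_i^{\,g}$ or $(\zeta_i^{\,g})^{\zeta_k}$. So $G_2$ is normal, and every conjugate of a $\zeta_m$ is $G_2$-conjugate to one of the twelve. It follows that every conjugate of a $\zeta_m$ inverts every conjugate of a $\nu_k$. Hence the normal closure $G_1$ of the $\nu_k$ is abelian. In $G/G_1$ the three $\zeta_k$ become one central element $\zeta$, so $G/G_1$ is a finite $2$-group.

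The row products $r_1r_2r_3$ are central in $G/G_1$ and invert each $\nu_k$. Like $\zeta$, they therefore act as $-1$ on $G_1\otimes\bQ$. Setting them equal to $\zeta$ leaves a group of order at most $32$ generated by $C_1$ and $C_2$. This group is $\Xi$, so $G_1\otimes\bQ\simeq\rho\otimes\bQ^n$. Since $C_k$ fixes $\nu_k$, we can write $\nu_k=l_k\otimes n_k$, and the $n_k$ span $\bQ^n$. The relation $\nu_1\nu_2\nu_3=1$ gives $n_1=2n_3$ and $n_2=-n_3$. Thus $n\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:central}]
Solvability follows from Lemmas \ref{l:hyper} and \ref{l:G}, and Lemma \ref{l:pres} shows that the abelianization is $\Lambda^2$. The quotients of $G$ by the subgroups $2^nG_1$ are finite $2$-groups of unbounded order. They are generated by six involutions, so their class is unbounded.

Let $G'$ be the image of $\pi_1(X_0')$ in $G$. By Lemma \ref{l:G}, $H_1(G',\bQ)\simeq\rho$. By Lemma \ref{l:hyper}, the deck group acts unipotently, hence trivially, on the kernel of $H_1(X_0',\bQ)\to H_1(G',\bQ)$. Since $\rho$ is self-dual, this gives the decomposition. The components of $X_0$ have fundamental groups with finite image in $G$, so the classes in $\rho$ vanish on the components of $X_0'$. On the other hand $H^1(X_0,\bQ)$ injects into $\bigoplus H^1(M_i,\bQ)$.
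\end{proof}

\section{The vanishing loops}\label{s:van}

\begin{prop}\label{p:van}
The kernel $N$ of the specialization map $\Gamma\to\Gamma_0$ is nilpotent.
\end{prop}

The family of Proposition \ref{p:deg} is proper, log smooth and exact, so its Kato--Nakayama space is a fibre bundle \cite{NO}. Concretely, $X$ is homeomorphic to a union of \emph{pieces}, namely the real oriented blow-ups of the components of $X_0$ along their double curves. They are glued along \emph{faces}, which are circle bundles over the blown-up double curves. Four pieces meet in a torus over each $p_k$, which we call a \emph{corner}. The map $\Gamma\to\Gamma_0$ is onto, and $N$ is normally generated by the circle fibres of the faces.

Both normal bundles of a double curve are trivial. The function $t$ gives a nowhere vanishing section of their tensor product, also at the points $p_k$, and this section must be constant. So the gluing respects the constant sections of the circle bundles. We call such a section a \emph{parallel curve} of the face. In either adjacent piece it is homotopic to a small translate of the double curve, with the other double curves removed.

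Let $v_1,v_2,v_3$ be the non-zero elements of a Klein group. Send $\pi_1(M_i)=\Lambda$ onto $\langle v_i\rangle$ with kernel $H+H'$. By Lemma \ref{l:pres} this defines covers $Y_0\to X_0$ and $Y\to X$ of degree $4$. The components of $Y_0$ correspond to the cells of the boundary of a tetrahedron:
\begin{itemize}
\item the four vertices, indexed by the Klein group, are copies of $S$;
\item the edge joining $g$ and $g+v_i$ is a copy of $E\times E'$ lying over $M_i$, with double curves $E\times\{0,\beta\}$ and $\{0,\beta\}\times E'$;
\item the four triangles are copies of $S'$.
\end{itemize}
Double curves correspond to the incidences of an edge with a vertex or a triangle. Exchanging $E$ and $E'$ replaces the tetrahedron by its dual.

Let $F$ be a face of a piece $P$ of $Y$. The interior of $P$ has a projection $\varphi$ onto a punctured elliptic curve whose general fibre is parallel to $F$. It is given by $u_i$, by $u'_i$, or by a projection of $(E\smallsetminus\{0,\beta\})\times(E'\smallsetminus\{0,\beta\})$. In each case $\varphi$ is a surjective submersion with connected fibres. By \cite[Lemma 1.5]{No}, and by inspection for the second statement, the following hold.
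\begin{itemize}
\item[(a)] The image in $\pi_1(P)$ of the group of a parallel curve of $F$ is the kernel of $\varphi_*$.
\item[(b)] If a face of $P$ meets $F$ in a corner, then $\varphi_*$ is onto on the group of its parallel curve.
\end{itemize}
In particular, the group of a vertex piece or a triangle piece is generated by the groups of its parallel curves.

Fix a vertex $m$. Let $U$ be the union of the seven pieces whose cells do not contain $m$, and let $U'$ be the union of the other seven. The \emph{wall} $U\cap U'$ is a cycle of six faces. It is an oriented circle bundle over a closed surface, so the class $c$ of its fibre is central in its fundamental group. The side $U$ consists of a ring of six pieces along the wall, closed off by the piece $\Pi$ of the triangle opposite to $m$. The side $U'$ has the same description with $E$ and $E'$ exchanged.

Let $Z\subset\pi_1(Y)$ be the image of the normal subgroup of $\pi_1(U\cap U')$ generated by the groups of the six parallel curves. It is centralized by $c$.

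\begin{lem}\label{l:normal}
The subgroup $Z$ is normal in $\pi_1(Y)$.
\end{lem}

\begin{proof}
In the universal cover of $Y$, fix the lift of the wall through the base point. Its stabilizer normalizes $Z$. For a face $F$ of this lift, let $Z_F$ be the group of its parallel curve, and let $G_F$ be the stabilizer of the adjacent piece lying over $U$. The $Z_F$ generate $Z$, and $Z_F$ is normal in $G_F$ by (a).

Suppose that $F$ and $F'$ meet in a corner. The two adjacent pieces then share a face; call its stabilizer $J$. By (a) and (b) we have $G_F=Z_FJ$ and $G_{F'}=Z_{F'}J$. So the set $ZG_F$ is the same for $F$ and $F'$, and by connectedness it is the same for all faces.

Let $g\in G_F$ and let $F'$ be any face. Writing $g=zg'$ with $z\in Z$ and $g'\in G_{F'}$, we get $gZ_{F'}g^{-1}=zZ_{F'}z^{-1}\subset Z$. Thus every $G_F$ normalizes $Z$.

The groups $G_F$ and the stabilizer of the wall generate the image of $\pi_1(U)$. Indeed they generate the image of the group of the ring, and $\Pi$ adds no generator, since $\partial\Pi$ is connected and $\pi_1(\partial\Pi)\to\pi_1(\Pi)$ is onto. The same argument applies to $U'$, and $\pi_1(U)$ and $\pi_1(U')$ generate $\pi_1(Y)$.
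\end{proof}

\begin{lem}\label{l:dihedral}
The image of $\langle c\rangle$ is normal in $Q=\pi_1(Y)/Z$.
\end{lem}

\begin{proof}
By symmetry it suffices to show that it is normalized by the image of $\pi_1(U)$. For each of the six pieces of the ring, let $\varphi$ be the projection attached to its face on the wall. We normalize it as a map to $E\smallsetminus\{0\}$, with the wall lying over $0$. Then the piece meets $\Pi$ in a connected set lying over $\beta$. On an edge piece this determines $\varphi$ up to sign.

Each parallel curve of $\Pi$ is homotopic to a fibre of $\varphi$ in an edge piece. So $\pi_1(\Pi)$ dies in $Q$, and we may use $\Pi$ as base point. By (a), the map from the group of a ring piece to $Q$ factors through
\[
\varphi_*\colon\pi_1(P)\to\pi_1(E\smallsetminus\{0\},\beta).
\]
For an edge piece we use here that the loop around $\beta$ lies in $\Pi$. The six images generate the image of $\pi_1(U)$, because all non-empty intersections of pieces of $U$ are connected and meet $\Pi$.

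Let $\psi_1,\psi_2,\psi_3\colon\pi_1(E\smallsetminus\{0\},\beta)\to Q$ be the homomorphisms given by the vertices $m+v_1$, $m+v_2$, $m+v_3$. On the piece of $m+v_j$ we have $\varphi=u_j$. The edge from $m+v_j$ to $m+v_k$ lies over $M_i$, and $du_j=-du_k$ along $D_i$. By \eqref{eq:glue}, the projections of these two vertex pieces therefore extend to the edge piece with opposite signs. By (b), the edge piece has the same image in $Q$ as either vertex piece, and
\[
\psi_j=\psi_k\circ(-1)_* .
\]
Going once around the triangle gives $\psi_1=\psi_1\circ(-1)_*$.

The group $\pi_1(E\smallsetminus\{0\},\beta)$ is generated by the straight loops through $\beta$ in the directions $\tau$ and $\tau+1$. The map $-1$ inverts both. So the image of $\pi_1(U)$ in $Q$ is a quotient of the infinite dihedral group. The commutator of these two loops is conjugate to a loop around $0$. Hence $c$ generates the commutator subgroup of this image, which is normal.
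\end{proof}

\begin{proof}[Proof of Proposition \ref{p:van}]
By Lemma \ref{l:dihedral}, every conjugate of $c$ in $\pi_1(Y)$ lies in $\langle c\rangle Z$, and so commutes with $c$. The normal closure of $c$ in $\pi_1(Y)$ is therefore abelian. Every face of $Y$ lies on one of the four walls. So $N$ is a product of four abelian normal subgroups of $\pi_1(Y)$, and it is nilpotent by Fitting's theorem.
\end{proof}

\section{The fundamental group of \texorpdfstring{$X$}{X}}\label{s:pi}

By Propositions \ref{p:central} and \ref{p:van}, $\Gamma$ is solvable. A solvable K\"ahler group is virtually nilpotent \cite{De}. So the Fitting subgroup $\Phi$ of $\Gamma$ is nilpotent of finite index, and it contains $N$. Let $\widehat\Gamma\subset\Gamma$ be the kernel of $\rho$, and let $\widehat X\to X$ be the corresponding cover, with group $\Xi$.

\begin{lem}\label{l:H1}
Let $X'\to X$ be the Galois cover defined by $\widehat\Gamma$ or by $\Phi\cap\widehat\Gamma$. Then
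\[
H^1(X',\bQ)=H^1(X,\bQ)\oplus\bigl(\rho\otimes H^1(C,\bQ)\bigr)
\]
for an elliptic curve $C$. For very general $t$, the curve $C$ has no complex multiplication.
\end{lem}

\begin{proof}
Both subgroups contain $N$, so the cover extends to an \'etale cover $\cX'\to\cX$. Blowing up the preimage of $S$ gives a projective semistable family. This only replaces the quadruple points by lines, so it does not change $H^1$ of the central fibre.

Let $\mathcal N$ be the logarithm of the monodromy on $H^1(X',\bQ)$. By the Clemens--Schmid sequence \cite{Cl}, its kernel is $H^1(X_0',\bQ)$ and its image is the weight zero part of $H^1(X_0',\bQ)$. The latter consists of the classes vanishing on every component, so it is $\rho$ by Proposition \ref{p:central}. As $\mathcal N$ commutes with the deck group, $H^1(X',\bQ)\simeq H^1(X,\bQ)\oplus\rho^{\oplus2}$.

The multiplicity space of $\rho$ is a Hodge structure of weight one and rank two, which defines $C$ up to isogeny. Its monodromy is infinite, so $C$ varies with $t$.
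\end{proof}

In a finitely generated nilpotent group, all subgroups of finite index have the same rational $H^1$. Hence every subgroup of finite index in $\Gamma$ has $b_1\le16$. Moreover $\widehat\Gamma$ is the kernel of the action of $\Gamma$ on $H^1(\Phi,\bQ)$, so it is characteristic. This proves Theorem \ref{A}(2), and shows that the elements of $S_3$ lift to $\widehat X$.

We now compute cup products. Write $H^2(A,\bQ)=\bQ L\oplus T$ with $T=L^\perp$. By (GM2),
\begin{equation}\label{eq:dec}
\textstyle\bigwedge^2H^1(X,\bQ)=\bigl((\mathbf 1\oplus R)\otimes(\bQ L\oplus T)\bigr)\oplus\bigl(\sgn\otimes\Sym^2H^1(A,\bQ)\bigr).
\end{equation}
The $\Xi$-invariant part of $\bigwedge^2(\rho\otimes H^1(C,\bQ))$ is a line, spanned by a polarization class $\vartheta$.

\begin{prop}\label{p:cup}
The kernel of $\bigwedge^2H^1(X,\bQ)\to H^2(X,\bQ)$ is $\mathbf 1\otimes T$. After rescaling $\vartheta$, the kernel of $\bigwedge^2H^1(\widehat X,\bQ)\to H^2(\widehat X,\bQ)$ is $(\mathbf 1\otimes T)\oplus\bQ(\mathbf 1\otimes L-\vartheta)$.
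\end{prop}

\begin{proof}
The first kernel is an $S_3$-stable Hodge substructure. Since $A$ is very general, it is a sum of some of the five summands in \eqref{eq:dec}. It contains $\mathbf 1\otimes T$, because $H^2(X,\bQ)^{S_3}=H^2(\bP^2,\bQ)$. By (GM2) it contains no other summand with a $(2,0)$-part. The class $\mathbf 1\otimes L$ is ample. The summand $R\otimes L$ contains $x_1^*L-x_2^*L$, which has non-zero degree on a curve of $W$ contracted by $x_1$. This proves the first claim.

The second claim is topological, so we may assume that $C$ has no complex multiplication. As $\widehat\Gamma$ is solvable, $\widehat X$ has no pencil of genus at least $2$. By the Castelnuovo--de Franchis theorem,
\begin{equation}\label{eq:CdF}
\omega_1\wedge\omega_2\neq0\quad\text{for linearly independent }\omega_1,\omega_2\in H^0(\Omega^1_{\widehat X}).
\end{equation}
We treat the $\Xi$-isotypic parts of $\bigwedge^2H^1(\widehat X,\bQ)$ in turn.

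\emph{The $\rho$-isotypic part} is $\rho\otimes H^1(X)\otimes H^1(C)$. The kernel there is $\rho\otimes I$ for a Hodge substructure $I\subset H^1(X)\otimes H^1(C)$. Since $h^{1,0}(C)=1$, \eqref{eq:CdF} gives $I^{2,0}=0$. So $I$ consists of Hodge classes, and it is zero because $A$ is simple.

\emph{The non-trivial characters} occur in
\[
\textstyle\bigl(\bigwedge^2\rho\otimes\Sym^2H^1(C)\bigr)\oplus\bigl(\Sym^2\rho\otimes H^2(C)\bigr).
\]
The sixteen elements of $\Xi/\{\pm1\}$ span the sixteen character lines of $\End(\rho)=\bigwedge^2\rho\oplus\Sym^2\rho$. Let $\sigma\in S_3$ have order $3$. By Proposition \ref{p:central}, $\Xi/\{\pm1\}$ is a quotient of $H_1(X,\bZ)/\mathrm{torsion}$, on which $1+\sigma+\sigma^2=0$. So $\sigma$ permutes the non-trivial characters in triples with trivial product.

By \eqref{eq:CdF}, the $(2,0)$-part of the kernel is a subspace of $\bigwedge^2\bC^4$ with no non-zero decomposable vector, so it has dimension at most $1$. Its characters are non-trivial and come in triples, so it is zero. The kernel thus consists of Hodge classes. As $\Sym^2H^1(C)$ has none, the kernel lies in $\Sym^2\rho\otimes H^2(C)$.

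If it contained a non-trivial character, it would contain three non-scalar symmetric matrices $g,g',gg'\in\Xi$. These commute, so they span the traceless diagonal matrices in some orthonormal basis. Then $\omega_1\wedge\bar\omega_1-\omega_2\wedge\bar\omega_2$ would be exact for two independent holomorphic forms. Multiplying by $\omega_1\wedge\bar\omega_1$ and integrating contradicts \eqref{eq:CdF}.

\emph{The invariant part} is $\bigwedge^2H^1(X)\oplus\bQ\vartheta$. The lifts of $S_3$ preserve the ray of $\vartheta$ and form a finite group, so they fix $\vartheta$. The image of $\vartheta$ is therefore a class in the line $H^2(X,\bQ)^{S_3}$, and it is non-zero by positivity. The image of $\mathbf 1\otimes L$ spans the same line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By formality \cite{DGMS}, the Malcev Lie algebra of a K\"ahler group is the completed free Lie algebra on $H_1$ modulo the image of $H_2\to\bigwedge^2H_1$. By Proposition \ref{p:cup}, for $\widehat\Gamma$ these relations are exactly the quadratic relations of $\mathfrak n$, with $V'=\rho\otimes H_1(C,\bQ)$.

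We check that they kill all brackets of length three. Over $\bC$, the two isotropic lines of $R$ split $R\otimes V$ as $V_+\oplus V_-$. The relations give $[V_\pm,V_\pm]=0$ and $[v_+,v'_-]=-[v'_+,v_-]$. So $[u_+,[v_+,v'_-]]$ is symmetric in $u,v$ and antisymmetric in $v,v'$, hence zero. The same argument applies to $[u_-,[v_+,v'_-]]$. Next, $V'$ commutes with $R\otimes V$, and $[V',V']$ lies in $[R\otimes V,R\otimes V]$. So the Malcev Lie algebra of $\widehat\Gamma$ is $\mathfrak n$. The same computation shows that the one of $\Gamma$ is $(R\otimes V)\oplus T^\vee$, of dimension $8+5$.

The cover of $\widehat X$ defined by $\Phi\cap\widehat\Gamma$ induces an isomorphism on rational $H^1$ and an injection on rational $H^2$. It therefore induces an isomorphism of Malcev completions. So the kernel of the map from $\widehat\Gamma$ to its completion meets the nilpotent group $\Phi\cap\widehat\Gamma$ in its torsion subgroup, and is finite. This proves (1).

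In (3), the ranks are given by the Malcev Lie algebra of $\Gamma$. No lower central quotient vanishes, because $\Gamma_0$ has nilpotent quotients of arbitrarily large class.

For (4), the Albanese map is finite. So the universal cover is an unramified cover of a manifold finite over $\bC^4$, and it is Stein. It then has the homotopy type of a simply connected $2$-complex, that is, of a wedge of $2$-spheres. A finite cover of $X$ has torsion-free nilpotent fundamental group, so it maps to a nilmanifold with this wedge as homotopy fibre. If there were finitely many spheres, its Euler number would be zero, contradicting $c_2(X)=12$. Finally, bounded harmonic functions on a nilpotent cover of a compact manifold are constant \cite{LS}.
\end{proof}

\section{The deformations of \texorpdfstring{$X$}{X}}\label{s:def}

\begin{lem}\label{l:stab}
The stabilizer of $\mathbf 1\otimes T_\bC$ in $\GL(H^1(X,\bC))$ is contained in $\GL(R_\bC)\otimes\GL(V_\bC^\vee)$.
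\end{lem}

\begin{proof}
View the elements of $\mathbf 1\otimes T_\bC$ as maps $H_1(X,\bC)\to H^1(X,\bC)$. The space $T_\bC$ is the vector representation of $\mathrm{Spin}_5=\mathrm{Sp}_4$, and $V_\bC^\vee$ is the spin representation. So the ratios $\sigma'\sigma^{-1}$, with $\sigma$ invertible, generate the even Clifford algebra $1\otimes\End(V_\bC^\vee)$. The stabilizer normalizes this algebra, and the Skolem--Noether theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathfrak t$ be the tangent space of $\mathrm{Alb}(X)$. The Albanese map is a Lagrangian immersion, so there is an exact sequence
\[
0\to T_X\to\mathfrak t\otimes\cO_X\to\Omega^1_X\to0 .
\]
The map $\mathfrak t\to H^0(\Omega^1_X)$ is contraction with the symplectic form, and it is bijective. So $H^1(T_X)$ injects into $\mathfrak t\otimes H^1(\cO_X)=\mathrm{Hom}(H^{1,0}(X),H^{0,1}(X))$.

A class in $H^1(T_X)$ acts by contraction as a derivation of the cohomology algebra. It therefore preserves the kernel $\mathbf 1\otimes T_\bC$ of the cup product. It has type $(-1,1)$, so by Lemma \ref{l:stab} it acts on $H^1(X,\bC)$ as $1\otimes\xi$ with $\xi\in H^1(T_A)$. Since $\xi$ preserves $T_\bC=L^\perp$, it kills $L$. Such $\xi$ form a space of dimension $3$, so $h^1(T_X)\le3$. Varying $(A,L)$ gives a smooth three-dimensional family with injective Kodaira--Spencer map. This proves the first assertion.

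Let $X'$ be deformation equivalent to $X$, and identify their rational cohomology algebras. The Hodge cocharacter of $H^1(X',\bC)$ preserves $\mathbf 1\otimes T_\bC$, so it takes values in $\GL(R_\bC)\otimes\GL(V^\vee_\bC)$. It has only two weights, so it is scalar on one of the two factors. Hence $\End(R)$ or $\End(V^\vee)$ acts on $H^1(X',\bQ)$ by Hodge endomorphisms. In both cases $\mathrm{Alb}(X')$ is isogenous to a square.
\end{proof}

\section{The equations of the canonical image}\label{s:eq}

Choose coordinates $\xi_1,\xi_2,\xi_3$ on $\bP^2$ in which $K\rtimes\langle\iota\rangle$ acts through the reflection group generated by the permutation matrices and $\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. Its ring of invariants is $\bC[p,r,s]$, where
\[
p=\xi_1^3+\xi_2^3+\xi_3^3,\qquad r=\xi_1\xi_2\xi_3,\qquad s=\xi_1^3\xi_2^3+\xi_2^3\xi_3^3+\xi_3^3\xi_1^3 .
\]
The invariants of degree $6n$ are the forms of degree $n$ in $y=(p^2,pr,r^2,s)$, modulo $y_0y_2=y_1^2$. For $\{i,j,k\}=\{1,2,3\}$ put
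\[
a_i=\tfrac12(\xi_j^3+\xi_k^3),\qquad d_i=(\xi_i^3-\xi_j^3)(\xi_i^3-\xi_k^3).
\]
Given a binary quadratic form $g(u,v)$, choose ternary forms $G_2,G_3$ of degrees $2,3$ with
\[
G_n(u^3,u^2v,v^3)=u^ng(u,v)^n .
\]
This can be done one monomial at a time. For $\kappa\in\bC$ define the invariants
\begin{equation}\label{eq:forms}
F_2=-\sum_{i=1}^3d_i\,G_2(a_i,r,\xi_i^3),\qquad
F_3=2\sum_{i=1}^3d_i\,(\xi_i^3-a_i)\,G_3(a_i,r,\xi_i^3)+\kappa\,d_1d_2d_3 .
\end{equation}
They have degrees $12$ and $18$, so they are a quadric and a cubic in $y$.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: the canonical forms.} By (GM1) and the Hurwitz formula, $K_W$ is the pullback of $\cO_{\bP^2}(6)$. The isomorphism is given by a square root of the equation of the branch curve, so it twists the action of $S_3$ by the sign. Thus the $\sgn^n$-isotypic part of $H^0(nK_W)$ is $H^0(\bP^2,\cO(6n))$.

Let $\eta_i$ be the pullback by $x_i$ of a fixed non-zero $2$-form on $A$. These forms descend to $X$. There are no $S_3$-invariant $2$-forms, so $\sum\eta_i=0$ and the $\eta_i$ span a copy of $R$. By Proposition \ref{p:cup}, $H^0(K_X)$ also contains three copies of $\sgn$. Since $p_g=6$, we get $H^0(K_X)=R\oplus\sgn^{\oplus4}$.

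The eigenspaces of $K$ on sextics have dimension $3$, except for the one spanned by the $y_i$. So the $y_i$ and the $\eta_i$ span $H^0(K_X)$. By (GM3), the action of $K\rtimes\langle\iota\rangle$ on $K_W$ corresponds to the action of the reflection group on $\cO(6)$.

\emph{Step 2: the complete intersection.} The section $\sum_{i<j}\eta_i\eta_j$ of $2K_W$ is $S_3$-invariant, and the section $(\eta_1-\eta_2)(\eta_2-\eta_3)(\eta_3-\eta_1)$ of $3K_W$ is anti-invariant. Both are fixed by $K$ and $\iota$. They are therefore a quadric $F_2(y)$ and a cubic $F_3(y)$, and the canonical image satisfies three equations of the stated shape.

These equations force $\eta=0$ when $y=0$. The scheme they define is thus finite over the quadric cone, so it is a complete intersection surface of degree $12$. It is Cohen--Macaulay and contains the canonical image, which also has degree $12$. The two coincide.

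\emph{Step 3: the coefficients.} Parametrize the line $\xi_1=\xi_2$ by $(u:u:v)$. By (GM1), it is covered by a curve of $W$ on which $x_1$ is a base point. On this curve $\eta_1=0$ and $\eta_3=-\eta_2$, so
\[
F_2=-\eta_2^2,\qquad F_3=2\eta_2^3 .
\]
It follows that $\eta_2$ descends to a binary sextic in $u,v$.

Each of the four points $u(v^3-u^3)=0$ is fixed by an element of order $3$ of $K$. This element acts freely on $A$, so it permutes $x_1,x_2,x_3$ cyclically. Then $x_2$ is a base point too, and $\eta_2=0$ there. Hence $\eta_2=u(v^3-u^3)\,g(u,v)$ for a quadratic form $g$.

On the line we have $d_1=d_2=0$ and $d_3=(v^3-u^3)^2$. So the forms \eqref{eq:forms} restrict to $-\eta_2^2$ and $2\eta_2^3$. An invariant that vanishes on the line vanishes doubly on all nine reflection lines, and so is divisible by $d_1d_2d_3$, which has degree $18$. Therefore $F_2$ and $F_3$ are given by \eqref{eq:forms} for some $\kappa$.

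Finally, rescaling the $\eta_i$ replaces $(g,\kappa)$ by $(\lambda g,\lambda^3\kappa)$, which leaves three parameters. The canonical image determines $X$ up to finitely many choices, since $X$ is a double cover of it branched at the nodes \cite[\S8]{GM}. As $X$ has three moduli, the pairs that occur are Zariski dense.
\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[BPS]{BPS} F. Bastianelli, G. P. Pirola, L. Stoppino, \emph{Galois closure and Lagrangian varieties}, Adv. Math. 225 (2010).

\bibitem[Ca]{Ca} F. Campana, \emph{Remarques sur les groupes de K\"ahler nilpotents}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem[CT]{CT} J. Carlson, D. Toledo, \emph{Quadratic presentations and nilpotent K\"ahler groups}, J. Geom. Anal. 5 (1995).

\bibitem[CMR]{CMR} C. Ciliberto, M. Mendes Lopes, X. Roulleau, \emph{On Schoen surfaces}, Comment. Math. Helv. 90 (2015).

\bibitem[Cl]{Cl} C. H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. 44 (1977).

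\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

\bibitem[De]{De} T. Delzant, \emph{L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010).

\bibitem[GM]{GM} P. Grossi, F. Moretti, \emph{An explicit class of Lagrangian surfaces}, arXiv:2502.13087.

\bibitem[LS]{LS} T. Lyons, D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984).

\bibitem[Me]{Me} N. D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. 65 (1990).

\bibitem[NO]{NO} C. Nakayama, A. Ogus, \emph{Relative rounding in toric and logarithmic geometry}, Geom. Topol. 14 (2010).

\bibitem[No]{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

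\bibitem[OS]{OS} R. N. Oliveira, S. N. Sidki, \emph{On commutativity and finiteness in groups}, arXiv:0711.4627.

\bibitem[RRS]{RRS} C. Rito, X. Roulleau, A. Sarti, \emph{Explicit Schoen surfaces}, Algebr. Geom. 6 (2019).

\bibitem[Ro]{Ro} V. Rogov, \emph{Topology of higher Albanese maps and aspherical varieties with nilpotent fundamental group}, arXiv:2607.19013.

\bibitem[Sc]{Sc} C. Schoen, \emph{A family of surfaces constructed from genus $2$ curves}, Internat. J. Math. 18 (2007).

\bibitem[Si]{Si} S. Sidki, \emph{On weak permutability between groups}, J. Algebra 63 (1980).

\bibitem[SV]{SV} A. J. Sommese, A. Van de Ven, \emph{Homotopy groups of pullbacks of varieties}, Nagoya Math. J. 102 (1986).

\end{thebibliography}

\end{document}
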